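\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Universal Riesz inequalities for Grushin operators]{Riesz and reverse Riesz inequalities with universal constants for Grushin operators with monotone coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $L=-\nabla_x\cdot(a(|x|)\nabla_x)+b(|x|)\Delta_y$ on $\R^n\times\R^m$, where $a>0$ and $b\ge0$ are arbitrary nondecreasing functions. For $n\ge2$, the Riesz and reverse Riesz inequalities hold for all $1<p<\infty$, with a constant that depends on $p$ alone. The same is true for $n=1$ if $1/a$ is not integrable at the origin. In the remaining case we compute both best constants, up to constants depending only on $p$, by explicit formulas in $a$. For power weights this gives the rate of blow-up at the critical exponents and the optimal Lorentz estimates there.
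\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Euclidean Riesz transform is bounded on $L^p$ for $1<p<\infty$, and Stein \cite{Stein} showed that its norm is bounded independently of the dimension. Bakry \cite{Bakry} extended both facts to manifolds with nonnegative Ricci curvature. For degenerate elliptic operators even the range of exponents may shrink, and little is known about uniform bounds when $p>2$.

We settle both questions for a class of operators of Grushin type. Let $n,m\ge1$, and let $a,b:(0,\infty)\to[0,\infty)$ be \emph{nondecreasing}, with $a>0$. Let $L$ be the Friedrichs realization on $L^2(\R^{n+m})$ of
\begin{equation}\label{L}
 L=-\nabla_x\cdot\bigl(a(|x|)\nabla_x\bigr)+b(|x|)\Delta_y ,
\end{equation}
where all Laplacians are nonnegative. Its intrinsic gradient and Riesz transform are
\[
 \nabla_L=\bigl(a^{1/2}\nabla_x,\ b^{1/2}\nabla_y\bigr),\qquad
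 \cR=(\cR_x,\cR_y)=\nabla_LL^{-1/2}.
\]
We write $\mathsf R_p(L)$ and $\mathsf{RR}_p(L)$ for the best constants, possibly infinite, in
\begin{align}
 \|\cR f\|_p&\le C\|f\|_p, &&f\in L^2\cap L^p,\tag{$\mathrm R_p$}\label{Rp}\\
 \|L^{1/2}f\|_p&\le C\|\nabla_Lf\|_p, &&f\in C_c^\infty(\R^{n+m}).\tag{$\mathrm{RR}_p$}\label{RRp}
\end{align}
Since $L^{1/2}=\cR^*\nabla_L$, we have $\mathsf{RR}_{p}(L)\le\mathsf R_{p'}(L)$.

Most earlier work concerns the powers $a=|x|^{2\alpha}$, $b=|x|^{2\beta}$. Robinson and Sikora proved \eqref{Rp} for $1<p\le2$ \cite{RS}, and for all $1<p<\infty$ when $\alpha=0$ and $\beta\in\mathbb N$ \cite{RS3}. For $\alpha=0$ and $\beta=m=1$, Riesz transforms built from creation and annihilation operators were treated in \cite{JST}, with dimension-free bounds in \cite{ST}. Second-order estimates for $\alpha=0$ are due to Metafune, Negro and Spina \cite{MNS}.

The closest result is that of He \cite{He}, who found the exact ranges for $0<\alpha<1$ and $\beta\ge0$. Both inequalities hold for all $1<p<\infty$, except when $n=1$ and $\alpha<1/2$. In that case \eqref{Rp} holds exactly for $p<1/\alpha$, and \eqref{RRp} exactly for $p\ne1/(1-\alpha)$. The proofs use Bessel functions, volume doubling and Gaussian bounds, and the constants depend on $n,m,\alpha,\beta$.

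For $1<p\le2$, a bound depending only on $p$ is now known in great generality, by the solution of the Coulhon--Duong conjecture due to Chen, Jiang, Li and Li \cite{CJLL}. There is no such unconditional result for $p>2$. The theorem of Chen, Duong, Li and Yan \cite{CDLY} assumes a pointwise domination of the gradient of the heat semigroup, and the general estimates of \cite{He4} contain a curvature correction. Both are stated for smooth complete manifolds.

Our first result shows that for \eqref{L} monotonicity alone is enough.

\begin{theorem}\label{thm1}
For every $1<p<\infty$ there is a constant $C_p$, depending only on $p$, with the following property. Let $L$ be as in \eqref{L}. Assume that $n\ge2$, or that $n=1$ and $\int_0^1a^{-1}=\infty$. Then $\mathsf R_p(L)\le C_p$ and $\mathsf{RR}_p(L)\le C_p$. In particular,
\[
 C_p^{-1}\|L^{1/2}f\|_p\le\|\nabla_Lf\|_p\le C_p\|L^{1/2}f\|_p,
 \qquad f\in C_c^\infty(\R^{n+m}).
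\]
\end{theorem}

For powers, this covers all $\alpha,\beta\ge0$ when $n\ge2$, and all $\alpha\ge1/2$, $\beta\ge0$ when $n=1$, with a constant independent of $n,m,\alpha,\beta$. In general the coefficients may jump, vanish to infinite order or grow arbitrarily fast, and $b$ may vanish on a ball. The intrinsic geometry need not be doubling or complete. We do not determine the optimal growth of $C_p$ in $p$.

The proof treats the Laplacians on $\mathbb S^{n-1}$ and $\R^m$ as complex parameters, by the method of Kalton and Weis \cite{KW}. Operator-valued multipliers and domination were applied to Grushin operators in \cite{JST,MNS,MNS2}. What remains is a one-dimensional Schr\"odinger operator $A_0+V$. We use the positivity of $I-A_0^{1/2}(A_0+V)^{-1/2}$, which underlies Dziuba\'nski's estimates for Schr\"odinger operators in the range $p\le2$ \cite{Dz}. The main new point is that, under monotonicity, the adjoint of this operator is dominated by one fixed maximal operator, for all the potentials that occur.

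When $n=1$ and $1/a$ is integrable at the origin, the two half-lines communicate. Put
\[
 \sigma=a^{-1/2},\qquad h(x)=\int_0^x\frac{dt}{a(t)}.
\]
The odd extension of $h$ is harmonic, and its intrinsic gradient is $\sigma$. Define
\begin{align*}
 B_p&=\sup_{t>0}\ \|\sigma\|_{L^p(0,t)}\,\|\sigma/h\|_{L^{p'}(t,\infty)},\\
 B_p^*&=\sup_{0<s<t}\ \|\sigma/h\|_{L^p(s,t)}\,
 \min\bigl\{\|\sigma\|_{L^{p'}(0,s)},\ \|\sigma\|_{L^{p'}(t,\infty)}\bigr\}.
\end{align*}
We write $X\simeq Y$ if each side is at most the other times a constant depending only on $p$.

\begin{theorem}\label{thm2}
Let $L$ be as in \eqref{L}, with $n=1$ and $\int_0^1a^{-1}<\infty$. For every $1<p<\infty$,
\[
 1+\mathsf R_p(L)\simeq1+B_p,\qquad 1+\mathsf{RR}_p(L)\simeq1+B_p^*.
\]
In particular, \eqref{Rp} holds if and only if $B_p<\infty$, and \eqref{RRp} holds if and only if $B_p^*<\infty$.
\end{theorem}

Together, the two theorems decide \eqref{Rp} and \eqref{RRp} for every operator \eqref{L} and every $1<p<\infty$. The answer never depends on $b$ or $m$. For powers, Theorem~\ref{thm2} and its proof sharpen the weakly degenerate results of \cite{He} as follows.

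\begin{corollary}\label{cor}
Let $n=1$ and $a=|x|^{2\alpha}$ with $0<\alpha<1/2$, and let $b\ge0$ be nondecreasing. Then
\[
 1+\mathsf R_p(L)\simeq1+\frac{1-2\alpha}{(1-\alpha p)_+},\qquad
 1+\mathsf{RR}_p(L)\simeq1+\frac{1-2\alpha}{|1-(1-\alpha)p|}.
\]
Moreover, for $1\le s,t\le\infty$, each of the Lorentz estimates
\[
 \|\cR f\|_{L^{1/\alpha,t}}\le C\|f\|_{L^{1/\alpha,s}},\qquad
 \|L^{1/2}f\|_{L^{1/(1-\alpha),t}}\le C\|\nabla_Lf\|_{L^{1/(1-\alpha),s}}
\]
holds if and only if $(s,t)=(1,\infty)$.
\end{corollary}

For one-dimensional models with power weights, see also \cite{HS,He2}. Restricted weak type endpoint estimates on metric cones are proved in \cite{He3}.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} contains an approximation lemma and the results that we quote. Part~\ref{part1} proves Theorem~\ref{thm1}: Section~\ref{sec:radial} gives the one-dimensional kernel estimates, and Section~\ref{sec:proof1} restores the other variables. Part~\ref{part2} isolates the harmonic term of the Riesz kernel for $n=1$, and proves Theorem~\ref{thm2} and Corollary~\ref{cor}.

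\section{Preliminaries}\label{sec:prelim}

\subsection{Friedrichs realization and approximation}\label{ssec:approx}

The adjoint of $\nabla_L|_{C_c^\infty}$ is defined on all fields $(a^{-1/2}F_1,F_2)$ with $F_1,F_2\in C_c^\infty(\{x\ne0\})$. Hence $\nabla_L$ is closable. We keep the same symbol for its closure, so that $L=\nabla_L^*\nabla_L$. Compactly supported Lipschitz functions belong to its domain. The operator $\nabla_L$ is injective, and $\cR$ is the isometry in the polar decomposition $\nabla_L=\cR L^{1/2}$.

We write $A=-\nabla_x\cdot(a\nabla_x)$, acting on $\R^n$ or on $\R^{n+m}$, and $\cR_A$ for its Riesz transform.

In the next lemma, functions on subsets are extended by zero. The hypotheses are a form of Mosco convergence.

\begin{lemma}\label{lem:approx}
For $j\in\mathbb N\cup\{\infty\}$, let $\cO_j\subset\cO_\infty$ be open. Let $\nabla_j$ be a closed, densely defined, injective operator from $L^2(\cO_j)$ to $L^2(\cO_\infty;\mathbb C^{n+m})$, and put $\cR_j=\nabla_j(\nabla_j^*\nabla_j)^{-1/2}\mathbf1_{\cO_j}$. Assume the following.
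\begin{enumerate}
\item[(i)] For each $v$ in a core of $\nabla_\infty$ there are $v_j\in\mathcal D(\nabla_j)$ with $v_j\to v$ and $\nabla_jv_j\to\nabla_\infty v$ in $L^2$.
\item[(ii)] If, along a subsequence, $u_j\to u$ weakly and $\|\nabla_ju_j\|_2$ is bounded, then $u\in\mathcal D(\nabla_\infty)$ and $\|\nabla_\infty u\|_2\le\liminf\|\nabla_ju_j\|_2$.
\end{enumerate}
Then $\cR_j\to\cR_\infty$ strongly on $L^2$.
\end{lemma}

\begin{proof}
Put $T_j=(1+\nabla_j^*\nabla_j)^{-1}\mathbf1_{\cO_j}$. Fix $g\in L^2$, and let $u_j=T_jg$ and $\mathcal E_j(v)=\|v-g\|_2^2+\|\nabla_jv\|_2^2$. Then
\[
 \mathcal E_j(v)-\mathcal E_j(u_j)=\|v-u_j\|_2^2+\|\nabla_j(v-u_j)\|_2^2,\qquad v\in\mathcal D(\nabla_j).
\]
Weak compactness and (ii) give $\liminf\mathcal E_j(u_j)\ge\mathcal E_\infty(u_\infty)$. For $v$ in the core, (i) therefore gives
\[
 \limsup_j\bigl(\|v-u_j\|_2^2+\|\nabla_\infty v-\nabla_ju_j\|_2^2\bigr)\le\mathcal E_\infty(v)-\mathcal E_\infty(u_\infty).
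\]
Letting $v\to u_\infty$ in the graph norm, we see that $T_j\to T_\infty$ and $\nabla_jT_j\to\nabla_\infty T_\infty$ strongly. Hence $Z_j=(T_j-T_j^2)^{1/2}$ converges strongly to $Z_\infty$. The conclusion follows because $\cR_jZ_j=\nabla_jT_j$, the $\cR_j$ are contractions, and $Z_\infty$ has dense range.
\end{proof}

By Fatou's lemma, uniform Lebesgue or Lorentz bounds for $\cR_j$ pass to $\cR_\infty$. We use three approximations. In each of them (i) follows by dominated convergence.

\begin{enumerate}
\item[(A1)] Choose smooth, positive, nondecreasing $a_j\ge a$ and $b_j\ge b$ on $[0,j]$, converging to $a$ and $b$ almost everywhere and locally boundedly. For example, take a smooth average over $[\rho,\rho+1/j]$ and add $1/j$. Let $L_j$ be the corresponding operator on $\{|x|<j\}\times\R^m$ with the Dirichlet condition. Condition (ii) holds with limit $\nabla_L$, since $\|\nabla_Lu\|_2\le\|\nabla_ju\|_2$. Taking $b_j=0$ instead gives approximations $A_j$ of $A$.

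\item[(A2)] Let $n\ge2$, and fix one of the operators in (A1). Remove the set $\{|x|\le\rho_0\}$, impose the Neumann condition on the new boundary, and let $\rho_0\to0$. Condition (ii) holds because $\{x=0\}$ is removable for $H^1$: almost every line parallel to a coordinate axis misses it.

\item[(A3)] Take $A+j^{-1}b\Delta_y$, with limit $A$. Condition (ii) holds as in (A1). Each of these operators is conjugate to $L$ by a dilation in $y$. Hence $\mathsf R_p(A)\le\mathsf R_p(L)$, and the same comparison holds for norms from $L^{p,s}$ to $L^{p,t}$.
\end{enumerate}

\subsection{Quoted results}

Let $\Sigma_\nu=\{z\ne0:|\arg z|<\nu\}$ and $1<p<\infty$.

\begin{enumerate}
\item[(T1)] (Cowling \cite{Cowling}.) Let $e^{-t\Lambda}$ be a symmetric Markov semigroup and let $\nu_0>\pi|1/p-1/2|$. If $\gamma$ is bounded and holomorphic on $\Sigma_{\nu_0}$, and $\gamma(0):=0$, then $\|\gamma(\Lambda)\|_{p\to p}\le C(p,\nu_0)\sup_{\Sigma_{\nu_0}}|\gamma|$.

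\item[(T2)] (Bakry \cite{Bakry}.) On a complete manifold with nonnegative Ricci curvature, $\|\nabla u\|_p\le C(p)\|\Delta^{1/2}u\|_p$ for $u\in H^1$.

\item[(T3)] (Mueller and Weissler \cite{MW,W}.) Let $n\ge2$, give $\mathbb S^{n-1}$ its probability measure, and put $N=\Delta_{\mathbb S^{n-1}}/(n-1)$. If $p\ge2$ and $e^{2T}=p-1$, then $\|e^{-TN}\|_{2\to p}\le1$.

\item[(T4)] (Muckenhoupt \cite{Muck}.) For nonnegative $v_1,v_2$ on an interval $(x_1,x_2)$, the norm of $g\mapsto v_1(x)\int_{x_1}^xv_2g$ on $L^p$ lies between $B$ and $2B$, where $B=\sup_t\|v_1\|_{L^p(t,x_2)}\|v_2\|_{L^{p'}(x_1,t)}$.
\end{enumerate}

We also use three classical facts on the line. The Hilbert transform is bounded on $L^p$. The kernel $(|r|+|s|)^{-1}$ is bounded on $L^p$ (Hilbert's inequality). The Hardy--Littlewood maximal operator $M$ is bounded on $L^p(\ell^2)$ \cite{FS}.

\medskip
\noindent\textbf{Notation.}
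Constants implicit in $\lesssim$ and $\simeq$ depend only on $p$. We set
\[
 \eps=\tfrac12\min\{1/p,1/p'\},
\]
and fix angles $\pi|1/p-1/2|<\nu_0<\nu_1<\nu_2<\nu<\pi/2$ depending only on $p$. A prime on a function denotes differentiation in the intrinsic radial variable $r$.

\part{Riesz transform with a universal constant}\label{part1}

\section{Analysis of the radial kernels}\label{sec:radial}

Let $0<R\le\infty$, and let $w$ be positive and nondecreasing on $(0,R)$. Kernels are taken with respect to $w(s)\,ds$. The norm of a kernel $K$ on $L^p(w)$ equals the norm on $L^p(dr)$ of
\[
 \widetilde K(r,s)=w(r)^{1/p}K(r,s)w(s)^{1/p'}.
\]
We repeatedly take the following geometric mean. If $0\le X,Y\lesssim1$, then
\begin{equation}\label{mean}
 |K(r,s)|\le\min\Bigl\{\frac X{w(r)},\frac Y{w(s)}\Bigr\}
 \quad\Longrightarrow\quad
 |\widetilde K(r,s)|\le X^{1/p}Y^{1/p'}\lesssim(XY)^{2\eps}.
\end{equation}

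\subsection{The Green kernel}

Let $V\ge0$ be continuous and $k>0$, and consider
\begin{equation}\label{ode}
 (wu')'=(V+k^2)wu.
\end{equation}

\begin{lemma}\label{lem:ode}
Let $\psi>0$ solve \eqref{ode}, with $\chi:=-\psi'>0$ and $\psi(R-)=0$. Then $w\chi$ and $\chi$ are decreasing, and for $r<s$,
\begin{gather}
 \chi(r)\ge\chi(s)+\int_r^s(V+k^2)\psi,\label{convex}\\
 k\psi\le\chi,\qquad \psi(s)\le e^{-k(s-r)}\psi(r),\qquad \chi(s)\le2e^{-k(s-r)}\chi(r).\label{decay}
\end{gather}
The kernel $\Gamma_k(r,s)=\chi(r\vee s)/(w\chi)(r\wedge s)$ satisfies
\begin{equation}\label{Gamma}
 \Gamma_k\le\min\Bigl\{\frac1{w(r\vee s)},\frac{2e^{-k|r-s|}}{w(r\wedge s)}\Bigr\},\qquad
 \widetilde\Gamma_k\lesssim\Bigl(\frac{w(r\wedge s)}{w(r\vee s)}\Bigr)^{\eps}e^{-\eps k|r-s|}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ode}, $w\chi$ decreases. Integrating \eqref{ode} over $(r,s)$, dividing by $w(r)$ and using the monotonicity of $w$ gives \eqref{convex}. Thus $d\chi\le-k^2\psi\,dr$ as measures. It follows that $\chi^2-k^2\psi^2$ and $e^{kr}(\chi+k\psi)$ are nonincreasing. The first function has a nonnegative limit at $R$, which gives the first two bounds in \eqref{decay}. The second function then gives the third bound.

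The first estimate in \eqref{Gamma} is now immediate. It shows that $w(r\wedge s)\Gamma_k$ is at most the geometric mean of $w(r\wedge s)/w(r\vee s)$ and $2e^{-k|r-s|}$. The second estimate follows from \eqref{mean}.
\end{proof}

For the rest of this section, $R<\infty$, $w$ is smooth and positive on $[0,R]$, and $V$ is continuous on $[0,R]$. Let
\[
 A_0u=-w^{-1}(wu')',\qquad u'(0)=0,\quad u(R)=0.
\]
This operator is strictly positive on $L^2(w)$. Let $\phi$ and $\psi$ solve \eqref{ode}, with $\phi(0)=1$, $\phi'(0)=0$ and $\psi(R)=0$, $\psi'(R)=-1$. Then $\phi$ is increasing, and Lemma~\ref{lem:ode} applies to $\psi$. The Wronskian $W=w\phi'\psi+w\phi\chi$ is constant, and both of its terms are nonnegative. So the kernel of $(A_0+V+k^2)^{-1}$ satisfies
\begin{equation}\label{Green}
 G_k^V(r,s)=\frac{\phi(r\wedge s)\psi(r\vee s)}W\le\frac{\psi(r\vee s)}{(w\chi)(r\wedge s)}\le\frac{\Gamma_k(r,s)}k.
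\end{equation}

\subsection{The radial Riesz transform}

\begin{proposition}\label{prop:radial}
We have $\|u'\|_{L^p(w)}\lesssim\|A_0^{1/2}u\|_{L^p(w)}$ for $u\in\mathcal D(A_0^{1/2})$.
\end{proposition}

\begin{proof}
Take $V=0$, and write $\cR_0=\partial_rA_0^{-1/2}=\frac2\pi\int_0^\infty\partial_r(A_0+k^2)^{-1}dk$. Since $\phi''\le k^2\phi$, the function $\phi'^2-k^2\phi^2$ is nonincreasing, so $\phi'\le k\phi$. Therefore
\begin{equation}\label{dG}
 |\partial_rG_k^0|+kG_k^0\le2\Gamma_k.
\end{equation}
Divide $[0,R]$ into the intervals $I_i=\{e^i\le w<e^{i+1}\}$, $i\in\mathbb Z$. By Young's inequality on $\mathbb Z$, it suffices to prove
\begin{equation}\label{blocks}
 \|\mathbf1_{I_i}\cR_0\mathbf1_{I_j}\|_{L^p(w)\to L^p(w)}\lesssim e^{-\eps|i-j|}.
\end{equation}
If $i\ne j$, then \eqref{Gamma} and \eqref{dG} give $|\widetilde\cR_0(r,s)|\lesssim e^{-\eps|i-j|}/|r-s|$ on $I_i\times I_j$. Hilbert's inequality, centered at a point separating the two intervals, gives \eqref{blocks}.

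Let $i=j$, and let $r_0<r_1$ be the endpoints of $I_i$. Since $w\simeq e^i$ there, we may use unweighted norms. Take $f\in C_c^\infty(r_0,r_1)$ and $u_k=(A_0+k^2)^{-1}f$. By \eqref{Gamma} and \eqref{dG},
\[
 (|u_k'|+k|u_k|)(t)\lesssim\int e^{-k|t-s|}|f(s)|\,ds,\qquad r_0\le t\le r_1.
\]
We have $(\partial_r\mp k)(u_k'\pm ku_k)=-f-(w'/w)u_k'$. Integrate the equation with the upper signs over $(r,r_1)$ and the other over $(r_0,r)$, and add. This gives
\[
 \Bigl|2u_k'(r)-\int\operatorname{sgn}(t-r)e^{-k|t-r|}f(t)\,dt\Bigr|
 \le\int_{[r_0,r_1]}e^{-k|r-t|}(|u_k'|+k|u_k|)(t)\,d\mathfrak m(t),
\]
where $\mathfrak m=\delta_{r_0}+\delta_{r_1}+(w'/w)\,dt$ has mass at most $3$ on $[r_0,r_1]$. Integration in $k$ yields
\[
 \Bigl|\cR_0f(r)-\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(t)}{t-r}\,dt\Bigr|
 \lesssim\iint\frac{|f(s)|\,ds}{|r-t|+|t-s|}\,d\mathfrak m(t).
\]
The inequalities of Minkowski and Hilbert complete the proof of \eqref{blocks}.
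\end{proof}

\subsection{Admissible potentials}

The angular part of $L$ produces potentials that are not monotone. The following class includes them.

\begin{definition}\label{def}
A positive continuous function $V$ on $[0,R]$ is admissible if, for all $r\le s$ and $k>0$,
\[
 V(s)^{-1/2}\le V(r)^{-1/2}+s-r,\qquad V(r)^{1/2}\phi(r)\le2V(s)^{1/2}\phi(s).
\]
\end{definition}

Every positive, continuous, nondecreasing $V$ is admissible. To an admissible $V$ we attach the length
\[
 \ell(r)=\min\Bigl\{R-r,\ \min_{r\le t\le R}\bigl(t-r+V(t)^{-1/2}\bigr)\Bigr\}.
\]
It is a one-sided analogue of Shen's critical radius \cite{Shen} and of the curvature scale in \cite{He4}.

\begin{lemma}\label{lem:scale}
The function $\ell$ is $1$-Lipschitz, and $V\le\ell^{-2}$. For $r\le s<R$,
\begin{gather}
 \phi(r)/\ell(r)\le2\phi(s)/\ell(s),\qquad \psi(s)\le8\ell(s)\chi(s),\label{scale1}\\
 \int_s^{s+2\ell(s)}V\ge\frac1{4\ell(s)}\quad\text{if }s+2\ell(s)\le R.\label{scale2}
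\end{gather}
\end{lemma}

\begin{proof}
Clearly $\ell\le V^{-1/2}$, and $r+\ell(r)$ is nondecreasing. Let $r<s$. If $\ell(s)\le\ell(r)$, the Lipschitz bound and the first inequality in \eqref{scale1} follow at once. Otherwise the minimum defining $\ell(r)$ is attained at some $t\in[r,s)$. Admissibility then gives
\[
 \ell(s)\le V(s)^{-1/2}\le\ell(r)+s-r,\qquad
 \frac{\phi(r)}{\ell(r)}\le V(t)^{1/2}\phi(t)\le\frac{2\phi(s)}{\ell(s)}.
\]

Write $\ell=\ell(s)$. If $s+2\ell\le R$, there is $t\in[s,s+\ell]$ with $V(t)^{-1/2}\le\ell$. Then $V^{-1/2}\le2\ell$ on $[t,t+\ell]$, which proves \eqref{scale2}.

If $s+2\ell\ge R$ or $\psi(s+2\ell)\le\psi(s)/2$, then $\psi(s)/2\le2\ell\chi(s)$, because $\chi$ decreases. Otherwise \eqref{convex} and \eqref{scale2} give $\chi(s)\ge\psi(s)/(8\ell)$.
\end{proof}

Consider the positivity-preserving operators
\begin{align*}
 T_V&=\ell^{-1}(A_0+V)^{-1/2}, & T_V(r,s)&=\frac2{\pi\ell(r)}\int_0^\infty G_k^V(r,s)\,dk,\\
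 D_V&=(A_0+V)^{1/2}-A_0^{1/2}, & D_V(r,s)&=\frac2\pi\int_0^\infty k^2(G_k^0-G_k^V)(r,s)\,dk.
\end{align*}

\begin{proposition}\label{prop:kernel}
Let $V$ be admissible, and put $\Phi_\ell(\delta)=\delta^{-1}\min\{\delta/\ell,\ell/\delta\}^\eps$. Then
\[
 \widetilde T_V(r,s)+\widetilde D_V(r,s)\ell(s)\lesssim\Phi_{\ell(s)}(|r-s|).
\]
\end{proposition}

\begin{proof}
Write $\ell=\ell(s)$ and $\delta=|r-s|$.

\emph{The kernel of $T_V$.} Put
\[
 K=\frac{G_k^V(r,s)}{\ell(r)},\qquad
 \vartheta(t)=\min\Bigl\{1,\frac1{k\ell(t)}\Bigr\},\qquad
 E=\min\Bigl\{e^{-k\delta},\frac\ell\delta\Bigr\}.
\]
By \eqref{decay} and \eqref{scale1}, $\psi(t)\le8\vartheta(t)\ell(t)\chi(t)$.

Let $r<s$. Then $\psi(r)\ge\delta\chi(s)\ge\delta\psi(s)/(8\ell)$, so $\psi(s)/\psi(r)\lesssim E$. By \eqref{Green} and \eqref{scale1},
\[
 K\le\frac{2G_k^V(s,s)}{\ell}\lesssim\frac{\vartheta(s)}{w(s)},\qquad
 K\le\frac8{w(r)}\frac{\psi(s)}{\psi(r)}\lesssim\frac E{w(r)}.
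\]

Let $r>s$. If $\delta\ge4\ell$, then $\psi\ge\delta\chi(r)/2$ on $[s,s+2\ell]$, so \eqref{convex} and \eqref{scale2} give $\chi(s)\ge\delta\chi(r)/(8\ell)$. Hence $\chi(r)/\chi(s)\lesssim E$ for every $\delta$. Since $K\lesssim\vartheta(r)\Gamma_k(r,s)$ by \eqref{Green}, we obtain
\[
 K\lesssim\frac{\vartheta(r)}{w(r)},\qquad K\lesssim\frac E{w(s)}.
\]

In both cases \eqref{mean} gives $\widetilde K\lesssim(\vartheta(r\vee s)E)^{2\eps}$. If $\delta\le\ell/2$, then $\ell(r)\ge\ell/2$, and so $\widetilde K\lesssim(k\ell)^{-\eps}e^{-\eps k\delta}$. If $\delta>\ell/2$, we use $\widetilde K\lesssim(\ell/\delta)^\eps e^{-\eps k\delta}$. Integration in $k$ proves the bound for $\widetilde T_V$.

\emph{The kernel of $D_V$.} The resolvent identity reads
\begin{equation}\label{resolvent}
 (G_k^0-G_k^V)(r,s)=\int_0^RG_k^0(r,t)V(t)G_k^V(t,s)w(t)\,dt.
\end{equation}
This is at most $G_k^0(r,s)$. So \eqref{Gamma} and \eqref{Green} give $\widetilde D_V\lesssim\delta^{-2}$, which suffices for $\delta>\ell/2$.

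Let $\delta\le\ell/2$. Split the integral in \eqref{resolvent} at $t_\pm=s\pm\ell/2$ into $K_-+K_0+K_+$, with $K_-=0$ if $t_-\le0$. On the middle interval $V\le4\ell^{-2}$, so
\[
 \int_0^\infty k^2\widetilde K_0\,dk
 \lesssim\frac1{\ell^2}\int_{t_-}^{t_+}\frac{dt}{|r-t|+|t-s|}
 \lesssim\frac{\log(\ell/\delta)}{\ell^2}.
\]
For the outer parts we use $kG_k^0(r,t)\le\min\{1/w(r),1/w(t)\}$. Equation \eqref{ode} and Lemma~\ref{lem:ode} give
\begin{align*}
 kK_-&\le\frac{\psi(s)}{w(r)W}\int_0^{t_-}V\phi w
 \le\frac{\psi(s)\,(w\phi')(t_-)}{w(r)W}
 \le\frac{\psi(s)}{w(r)\psi(t_-)}\le\frac{e^{-k\ell/2}}{w(r)},\\
 kK_+&\le\frac{\phi(s)}W\int_{t_+}^RV\psi
 \le\frac{\chi(t_+)}{w(s)\chi(s)}\le\frac{2e^{-k\ell/2}}{w(s)}.
\end{align*}
Also $kK_\pm\le kG_k^0(r,s)\le\min\{1/w(r),1/w(s)\}$. By \eqref{mean}, $k\widetilde K_\pm\lesssim e^{-\eps k\ell}$, so these parts contribute $O(\ell^{-2})$ to $\widetilde D_V$. Altogether $\ell\widetilde D_V\lesssim\ell^{-1}\log(\ell/\delta)\lesssim\Phi_\ell(\delta)$.
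\end{proof}

\subsection{Complex potentials}

We say that an operator $F$ on $L^2(w)$ satisfies \eqref{M} with constant $C$ if
\begin{equation}\tag{$\mathrm M_p$}\label{M}
 |\langle Ff,g\rangle_{L^2(w)}|\le C\int_0^Rw^{1/p}|f|\;M^2\bigl(w^{1/p'}g\bigr)\,dr,
\end{equation}
where $M^2=M\circ M$.

\begin{corollary}\label{cor:complex}
Let $V_1,V_2$ be admissible, and let $q=z_1V_1+z_2V_2$, where $\operatorname{Re}z_i=1$ and $|z_i|\le Z$. One of the two terms may be absent. Then the operators
\[
 (z_iV_i)^{1/2}(A_0+q)^{-1/2},\qquad A_0^{1/2}(A_0+q)^{-1/2}
\]
satisfy \eqref{M} with a constant depending only on $p$ and $Z$. The same holds if $A_0$ is given the Dirichlet condition at $0$.
\end{corollary}

\begin{proof}
The function $\Phi_\ell$ is decreasing and has integral $2/\eps$ on $(0,\infty)$. Hence
\[
 \int\Phi_{\ell(s)}(|r-s|)|g(r)|\,dr\lesssim Mg(s).
\]
Let $V$ be admissible. We have $V^{1/2}(A_0+V)^{-1/2}\le T_V$ as kernels, and $D_V(A_0+V)^{-1/2}=(D_V\ell)T_V$. By Proposition~\ref{prop:kernel}, both operators satisfy \eqref{M}. So does the identity.

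Let $X_t$ be the diffusion generated by $-A_0$, and put $\tau_i=\int_0^tV_i(X_u)\,du$. By the Feynman--Kac formula, $e^{-t(A_0+q)}f(r)$ is the expectation of $e^{-z_1\tau_1-z_2\tau_2}f(X_t)$ over the paths from $r$ that survive until time $t$. We have
\[
 |e^{-z_1\tau_1-z_2\tau_2}|\le e^{-\tau_i},\qquad
 |1-e^{-z_1\tau_1-z_2\tau_2}|\le\sum_i|1-e^{-z_i\tau_i}|\le Z\sum_i(1-e^{-\tau_i}).
\]
Insert these bounds in the norm-convergent integrals
\begin{equation}\label{subord}
\begin{split}
 (A_0+q)^{-1/2}&=\frac1{\sqrt\pi}\int_0^\infty e^{-t(A_0+q)}\frac{dt}{t^{1/2}},\\
 D_q:=(A_0+q)^{1/2}-A_0^{1/2}&=\frac1{2\sqrt\pi}\int_0^\infty\bigl(e^{-tA_0}-e^{-t(A_0+q)}\bigr)\frac{dt}{t^{3/2}}.
\end{split}
\end{equation}
We obtain
\[
 |(A_0+q)^{-1/2}f|\le(A_0+V_i)^{-1/2}|f|,\qquad |D_qf|\le Z\sum_iD_{V_i}|f|.
\]
Since $A_0^{1/2}(A_0+q)^{-1/2}=I-D_q(A_0+q)^{-1/2}$, the assertion follows. A Dirichlet condition at $0$ only discards more paths, so the last two inequalities remain true with the same right-hand sides.
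\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec:proof1}

\subsection{Reduction}

Let $n\ge2$. By (A1) and (A2), it suffices to prove a uniform bound in the following regular situation. The domain is $\{\rho_0<|x|<\rho_1\}\times\R^m$ with $0<\rho_0<\rho_1<\infty$. The boundary condition is Neumann at $\rho_0$ and Dirichlet at $\rho_1$. The coefficients $a,b$ are smooth, positive and nondecreasing on $[\rho_0,\rho_1]$.

Write $x=\rho\theta$ with $\theta\in\mathbb S^{n-1}$, and put
\[
 r=\int_{\rho_0}^\rho a^{-1/2},\qquad w=\rho^{n-1}a^{1/2},\qquad U=(n-1)\frac a{\rho^2}.
\]
Then $w$ is nondecreasing, $\rho^{n-1}d\rho=w\,dr$, and
\begin{equation}\label{polar}
 L=A_0+UN+b\Delta_y,\qquad
 |\nabla_Lu|^2=|u'|^2+\frac a{\rho^2}|\nabla_\theta u|^2+b|\nabla_yu|^2,
\end{equation}
with $N$ as in (T3). The eigenvalues of $N$ are $0$, $1$, and numbers larger than $2$. Let $\Pi_0$ and $\Pi_1$ be the first two spectral projections, and let $\Pi=I-\Pi_0-\Pi_1$.

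\subsection{The angular variable}

\begin{lemma}\label{lem:angular}
The potential $\tau U$ is admissible for every $\tau\ge1$.
\end{lemma}

\begin{proof}
Since $a$ is nondecreasing, $\partial_r(\rho a^{-1/2})=a^{1/2}\partial_\rho(\rho a^{-1/2})\le1$. This gives the first condition of Definition~\ref{def}.

Let $\phi_0$ be the solution $\phi$ for $V=U$ and $k=0$, and let $\phi$ correspond to $V=\tau U$ and $k>0$. The function $w(\phi'\phi_0-\phi\phi_0')$ vanishes at $0$ and increases, so $\phi/\phi_0$ increases. It therefore suffices to check the second condition for $\phi_0$.

Put $P=\partial_\rho\phi_0\ge0$ and $Q=\phi_0/\rho$, and let a dot denote $\partial_\rho$. The equation becomes
\[
 \dot P=\frac{n-1}\rho(Q-P)-\frac{\dot a}aP,\qquad \dot Q=\frac{P-Q}\rho.
\]
Hence $\partial_\rho(\rho^n(Q-P))=\rho^n\dot aP/a\ge0$. Since $P(\rho_0)=0$, we get $P\le Q$. Therefore
\[
 \partial_\rho\bigl(a^{1/2}(P+(n-1)Q)\bigr)=\frac{\dot a}{2a^{1/2}}\bigl((n-1)Q-P\bigr)\ge0.
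\]
This nondecreasing quantity lies between $(n-1)a^{1/2}Q$ and $na^{1/2}Q$. The claim follows, because $n/(n-1)\le2$ and $U^{1/2}\phi_0=(n-1)^{1/2}a^{1/2}Q$.
\end{proof}

The restriction $\tau\ge1$ requires a functional calculus on a sector with vertex at $1$. We obtain it from hypercontractivity, as in Meyer's multiplier theorem on Gauss space \cite{Meyer}.

\begin{lemma}\label{lem:shift}
The projections $\Pi_0,\Pi_1,\Pi$ have norm $\lesssim1$ on $L^p(\mathbb S^{n-1})$. If $\gamma$ is holomorphic on $\Sigma_{\nu_2}$ and $|\gamma|\le1$, then $\|\gamma(N-1)\Pi\|_{p\to p}\lesssim1$.
\end{lemma}

\begin{proof}
By duality we may assume $p\ge2$. With $T$ as in (T3),
\[
 \|\Pi_1f\|_p=e^T\|e^{-TN}\Pi_1f\|_p\le e^T\|f\|_2\le e^T\|f\|_p.
\]
As $\Pi_0$ is a contraction, this proves the first assertion.

Let $z\in\partial\Sigma_{\nu_1}$ and $\zeta\in\{z,z+1\}$. We claim that $\|(N-\zeta)^{-1}\Pi\|_{p\to p}\lesssim(1+|z|)^{-1}$. If $|z|\ge2/\sin(\nu_1-\nu_0)$, then $\operatorname{dist}(\zeta,\Sigma_{\nu_0})\gtrsim|z|$, and (T1) applies. For the remaining $z$, write
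\[
 (N-\zeta)^{-1}\Pi=\int_0^Te^{t\zeta}e^{-tN}\Pi\,dt+e^{T\zeta}e^{-TN}(N-\zeta)^{-1}\Pi.
\]
The last term is bounded from $L^2$ to $L^p$ by (T3), since $\operatorname{dist}(\zeta,[2,\infty))\ge\sin\nu_1$. This proves the claim. By the residue theorem,
\[
 \gamma(N)\Pi-\gamma(N-1)\Pi=\frac1{2\pi i}\int_{\partial\Sigma_{\nu_1}}\gamma(z)(z-N)^{-1}(z+1-N)^{-1}\Pi\,dz.
\]
The claim bounds the integral, and (T1) bounds $\gamma(N)\Pi$.
\end{proof}

\subsection{Separation of the square root}

\begin{proposition}\label{prop:sep}
In the regular situation, for $u\in\mathcal D(L^{1/2})$,
\[
 \|A_0^{1/2}u\|_p+\|U^{1/2}N^{1/2}u\|_p+\|b^{1/2}\Delta_y^{1/2}u\|_p\lesssim\|L^{1/2}u\|_p.
\]
\end{proposition}

\begin{proof}
Put $H=A_0+\lambda U+\mu b$, and let $F(\lambda,\mu)$ be one of
\[
 A_0^{1/2}H^{-1/2},\qquad(\lambda U)^{1/2}H^{-1/2},\qquad(\mu b)^{1/2}H^{-1/2}.
\]
By \eqref{polar}, we must bound the operator $F(N,\Delta_y)$ defined by spherical harmonics and the Fourier transform.

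By \eqref{subord}, $F$ is holomorphic for $\operatorname{Re}\lambda,\operatorname{Re}\mu>0$, and $F(0,\cdot)$ is holomorphic for $\operatorname{Re}\mu>0$. Apply Lemma~\ref{lem:angular} and Corollary~\ref{cor:complex}, with $V_1=(\operatorname{Re}\lambda)U$, $V_2=(\operatorname{Re}\mu)b$ and $Z=1/\cos\nu$. They show that $F(\lambda,\mu)$ satisfies \eqref{M} uniformly for
\[
 \lambda\in\{0\}\cup(1+\overline{\Sigma_\nu}),\qquad\mu\in\overline{\Sigma_\nu}\setminus\{0\}.
\]
The same statement with exponent $2$ shows that $F$ is uniformly bounded on $L^2(w)$ in this region.

If $G$ is bounded and holomorphic on $\Sigma_\nu$ and continuous up to the two open rays, Cauchy's formula for $G(z)(\tau/z)^{1/2}$ gives
\begin{equation}\label{Cauchy}
 G(\tau)=\sum_\pm\frac{\mp1}{2\pi i}\int_0^\infty G(te^{\pm i\nu})\,\varphi_\pm(\tau/t)^2\,\frac{dt}t,\qquad\tau>0.
\end{equation}
Here $\varphi_\pm$ is a holomorphic square root of $e^{\pm i\nu/2}\zeta^{1/2}/(e^{\pm i\nu}-\zeta)$. On $\Sigma_{\nu_2}$ it satisfies $|\varphi_\pm(\zeta)|\lesssim\min\{|\zeta|,|\zeta|^{-1}\}^{1/4}$.

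Apply \eqref{Cauchy} in both variables to $F(1+\cdot,\cdot)$, and split both integrals dyadically. Then $|\langle F(N,\Delta_y)\Pi f,g\rangle|$ is at most an absolute constant times the supremum of
\begin{equation}\label{sum}
 \sum_{j,l\in\mathbb Z}|\langle F_{jl}S_{jl}f,S_{jl}^*g\rangle|
\end{equation}
over $s,t\in[1,2]$ and the four choices of signs, where
\[
 F_{jl}=F(1+2^jse^{\pm i\nu},\,2^lte^{\pm i\nu}),\qquad
 S_{jl}=\varphi_\pm\Bigl(\frac{N-1}{2^js}\Bigr)\Pi\;\varphi_\pm\Bigl(\frac{\Delta_y}{2^lt}\Bigr).
\]
For any signs $e_j\in\{-1,1\}$, the function $\sum_je_j\varphi_\pm(2^{-j}\zeta)$ is bounded on $\Sigma_{\nu_2}$ by a constant depending only on $p$. Lemma~\ref{lem:shift}, (T1) and Khintchine's inequality in each index therefore give
\[
 \Bigl\|\Bigl(\sum|S_{jl}f|^2\Bigr)^{1/2}\Bigr\|_p\lesssim\|f\|_p,\qquad
 \Bigl\|\Bigl(\sum|S_{jl}^*g|^2\Bigr)^{1/2}\Bigr\|_{p'}\lesssim\|g\|_{p'}.
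\]
Now apply \eqref{M} in the variable $r$ for fixed $(\theta,y)$. By the Cauchy--Schwarz and H\"older inequalities, \eqref{sum} is
\[
 \lesssim\Bigl\|\Bigl(\sum|S_{jl}f|^2\Bigr)^{1/2}\Bigr\|_p\,
 \Bigl\|\Bigl(\sum|M^2(w^{1/p'}S_{jl}^*g)|^2\Bigr)^{1/2}\Bigr\|_{L^{p'}(dr\,d\theta\,dy)}
 \lesssim\|f\|_p\|g\|_{p'}.
\]
The last step is the Fefferman--Stein inequality on the line.

The remaining terms are $F(0,\Delta_y)\Pi_0$ and $F(1,\Delta_y)\Pi_1$. They are estimated in the same way, using \eqref{Cauchy} in the second variable only.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} for $n\ge2$]
Apply Proposition~\ref{prop:radial} in $r$, and (T2) on $\mathbb S^{n-1}$ and on $\R^m$. By \eqref{polar}, $\|\nabla_Lu\|_p$ is bounded by a multiple of the left-hand side in Proposition~\ref{prop:sep}. This proves \eqref{Rp} in the regular situation, with a constant depending only on $p$. The limits (A2) and (A1) give it for $L$, and \eqref{RRp} follows by duality.
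\end{proof}

\subsection{The case \texorpdfstring{$n=1$}{n=1}}

\begin{proposition}\label{prop:n1}
Let $L$ be as in \eqref{L}, with $n=1$. Then $\|\cR f\|_p\lesssim\|f\|_p$ for $f$ even in $x$. For all $f\in L^2\cap L^p$,
\begin{equation}\label{sep1}
 \|A^{1/2}L^{-1/2}f\|_p+\|\cR_yf\|_p\lesssim\|f\|_p.
\end{equation}
\end{proposition}

\begin{proof}
Consider the operators $L_j$ and $A_j$ of (A1). On even functions, $A_j$ is the operator $A_0$ with $r=\int_0^xa_j^{-1/2}$ and $w=a_j^{1/2}$. On odd functions it is the same operator with the Dirichlet condition at $0$. In both cases $L_j=A_j+b_j\Delta_y$, and Corollary~\ref{cor:complex} applies.

The proof of Proposition~\ref{prop:sep} with $\lambda=0$, together with (T2), gives \eqref{sep1} for $L_j$. Proposition~\ref{prop:radial} then gives the assertion on even functions. These bounds pass to the limit by Lemma~\ref{lem:approx}. For the first term in \eqref{sep1}, note that $A_j^{1/2}L_j^{-1/2}=\cR_{A_j}^*(\cR_j)_x$ converges weakly to $\cR_A^*\cR_x=A^{1/2}L^{-1/2}$.
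\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} for $n=1$]
We use the usual zero-capacity argument, as in \cite{RS,He}. For $0<s<t$, let $\zeta=0$ for $|x|\le s$ and $\zeta=1$ for $|x|\ge t$, and let $\zeta(x)=\int_s^{|x|}a^{-1}\big/\int_s^ta^{-1}$ in between. Then
\[
 \int a|\partial_x\zeta|^2dx=2\Bigl(\int_s^ta^{-1}\Bigr)^{-1}\longrightarrow0\qquad(s\to0).
\]
Letting $s\to0$ and then $t\to0$, we find that $\zeta f\to f$ in the graph norm of $\nabla_L$ for $f\in C_c^\infty$. So the compactly supported Lipschitz functions that vanish near $\{x=0\}$ form a core. Multiplication by $\operatorname{sgn}x$ preserves this core and commutes with $\nabla_L$, hence with $\cR$. The bound on even functions therefore holds on odd functions too. This gives \eqref{Rp}, and duality gives \eqref{RRp}.
\end{proof}

\part{Riesz and reverse Riesz inequalities for \texorpdfstring{$n=1$}{n=1} and weak degeneracy}\label{part2}

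From now on $n=1$ and $\int_0^1a^{-1}<\infty$.

\section{Analysis of the Riesz kernel}

\subsection{Reduction}

\begin{lemma}\label{lem:reduce}
We have $1+\mathsf R_p(L)\simeq1+\mathsf R_p(A)$ and $1+\mathsf{RR}_p(L)\simeq1+\mathsf{RR}_p(A)$.
\end{lemma}

\begin{proof}
The upper bounds for $L$ follow from \eqref{sep1}, with exponents $p$ and $p'$, and the identities
\begin{equation}\label{factor}
 \cR_x=\cR_A\,A^{1/2}L^{-1/2},\qquad
 L^{1/2}f=(A^{1/2}L^{-1/2})^*A^{1/2}f+\cR_y^*(b^{1/2}\nabla_yf).
\end{equation}
By (A3), $\mathsf R_p(A)\le\mathsf R_p(L)$. Finally, \eqref{sep1} gives $\|A^{1/2}f\|_p\lesssim\mathsf{RR}_p(L)\|\nabla_Lf\|_p$. Take $f=u(x)g(y/j)$ with $u,g\in C_c^\infty$, divide by $j^{m/p}$, and let $j\to\infty$. This gives $\mathsf{RR}_p(A)\lesssim\mathsf{RR}_p(L)$.
\end{proof}

Since $\sigma\in L^2(0,1)$, functions in the form domain of $A$ on $\R$ are locally absolutely continuous, and evaluation at $0$ is a continuous functional. The even part of $A$ is an operator $A_N$ on $(0,\infty)$. Its form domain $\mathcal F_N$ is the closure of the compactly supported Lipschitz functions on $[0,\infty)$. The odd part $A_D$ has form domain $\{u\in\mathcal F_N:u(0)=0\}$. Let $\cR_N$ and $\cR_D$ be their Riesz transforms. Proposition~\ref{prop:n1} with $b=0$ gives $\|\cR_N\|_{p\to p}\lesssim1$.

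We use the variable $r=\int_0^x\sigma\in(0,R)$, where $R\le\infty$, and the nondecreasing weight $w=1/\sigma$. Then
\begin{equation}\label{coords}
 dx=w\,dr,\qquad u'=a^{1/2}\partial_xu,\qquad h(r)=\int_0^r\frac{dt}{w(t)}\ge\frac r{w(r)}.
\end{equation}

For $k>0$, let $\psi_k\in\mathcal F_N$ minimize $\|u'\|_2^2+k^2\|u\|_2^2$ subject to $u(0)=1$, and let $\kappa_k$ be the minimum. Then $\psi_k\ge0$, and
\begin{equation}\label{euler}
 \int(\psi_k'v'+k^2\psi_kv)\,w\,dr=\kappa_kv(0),\qquad v\in\mathcal F_N.
\end{equation}
So $\psi_k$ solves \eqref{ode} with $V=0$. With $\chi_k=-\psi_k'$, the flux $w\chi_k$ is nonincreasing and starts from $\kappa_k$. It cannot become negative, since $\psi_k\in L^2(dx)$. It cannot reach zero either, for then $\psi_k$ would vanish on a half-line and hence identically. Thus $\psi_k$ decreases to $0$, and Lemma~\ref{lem:ode} applies.

The normalized flux $J_k=w\chi_k/\kappa_k$ satisfies $J_k'=-k^2w\psi_k/\kappa_k\ge-kJ_k$. Also $(wh\chi_k)(r)\le\int_0^r\chi_k\le1$, because $w\chi_k$ decreases. Hence
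\begin{equation}\label{J}
 \psi_k(r)\le e^{-kr}\le J_k(r)\le1,\qquad r\chi_k(r)\le(wh\chi_k)(r)\le1.
\end{equation}

\subsection{The harmonic term}

Define
\[
 \Omega=\frac2\pi\int_0^\infty\psi_k\,dk,\qquad
 \mathcal Hf(x)=\sigma(x)\int_x^\infty\Omega(t)f(t)\,dt.
\]
A leading term containing the gradient of a harmonic function was found on manifolds with ends in \cite{CCH}, and it is the basis of the harmonic annihilation argument in \cite{He}. For power weights, $\Omega$ is the barrier used in \cite{He} at the critical exponent. Here we show that what remains after subtracting $\mathcal H$ is bounded independently of $a$.

\begin{proposition}\label{prop:H}
The operator $\mathcal B=\cR_D-\mathcal H$ satisfies $\|\mathcal B\|_{p\to p}\lesssim1$ for every $1<p<\infty$. For odd $u\in C_c^\infty(\R)$, restricted to $(0,\infty)$,
\begin{equation}\label{root}
 A_D^{1/2}u=\Omega u+\mathcal B^*u'.
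\end{equation}
\end{proposition}

\begin{proof}
Let $v=(A_N+k^2)^{-1}f$. By \eqref{euler}, $(A_D+k^2)^{-1}f=v-v(0)\psi_k$ and $\kappa_kv(0)=\langle f,\psi_k\rangle$. Differentiate in $r$ and integrate in $k$. By monotone convergence, $\cR_D-\cR_N$ has the nonnegative kernel
\[
 \frac2{\pi w(r)}\int_0^\infty J_k(r)\psi_k(s)\,dk.
\]
Therefore $\mathcal B-\cR_N$ has kernel $\frac2\pi\int_0^\infty K_k\,dk$, where
\[
 K_k(r,s)=\frac{J_k(r)-\mathbf1_{\{r<s\}}}{w(r)}\,\psi_k(s).
\]
If $r>s$, then $K_k=J_k(s)\Gamma_k(r,s)\psi_k(s)$. By \eqref{Gamma} and \eqref{J}, $\widetilde K_k\lesssim e^{-\eps kr}$.

If $r<s$, then $|K_k|\le kr\psi_k(s)/w(r)$ by \eqref{J}. This is $\lesssim e^{-ks/2}/w(r)$. It is also at most $1/w(s)$, since
\[
 kr\psi_k(s)w(s)\le r(w\chi_k)(s)\le r(w\chi_k)(r)\le w(r).
\]
By \eqref{mean}, $|\widetilde K_k|\lesssim e^{-\eps ks}$.

Thus $\int_0^\infty|\widetilde K_k|\,dk\lesssim(r+s)^{-1}$, and Hilbert's inequality bounds $\mathcal B$. Finally, $A_D^{1/2}u=\cR_D^*u'$ and $\mathcal H^*g(x)=\Omega(x)\int_0^x\sigma g$. This gives \eqref{root}.
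\end{proof}

\subsection{Hardy weights}

We next replace $\Omega$ by the explicit weight $\sigma/h$. Norms without a subscript for the measure are taken with respect to $dx=w\,dr$.

\begin{lemma}\label{lem:Hardy}
If $u$ is locally absolutely continuous on $(0,\infty)$, then
\[
 \|\Omega u\|_p\lesssim\|\sigma u/h\|_p+\|u'\|_p.
\]
If in addition $u$ vanishes near $0$, then
\[
 \|\sigma u/h\|_p\lesssim\|\Omega u\|_p+\|u'\|_p.
\]
\end{lemma}

\begin{proof}
We work in $L^p(dr)$, with
\[
 \omega=w^{1/p}\frac\sigma h=\frac{w^{-1/p'}}h,\qquad
 \widehat\Omega=w^{1/p}\Omega,\qquad v=w^{1/p}|u'|.
\]
The function $\omega$ is decreasing. By \eqref{coords}, $\omega(t)\le h(t)^{-1/p}t^{-1/p'}\le w(t)^{1/p}/t$. Hence
\begin{equation}\label{Theta}
 \Theta(z):=\int_z^R\omega(t)\frac{dt}t\le p'h(z)^{-1/p}z^{-1/p'}\le p'\frac{w(z)^{1/p}}z.
\end{equation}

\emph{The first inequality.} By Lemma~\ref{lem:ode} and \eqref{J},
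\[
 (w^{1/p}\chi_k)(r)=(w\chi_k)(r)^{1/p}\chi_k(r)^{1/p'}
 \le2e^{-\eps kr}(w^{1/p}\chi_k)(r/2)\le2e^{-\eps kr}\omega(r/2).
\]
Integrate over $k>0$ and $s<r<R$. Since $w(s)\le w(r)$, this gives $\widehat\Omega(s)\lesssim\Theta(s/2)$. In the integral defining $\Theta(s/2)$, use $|u(s)|\le|u(t)|+|\int_s^tu'|$. By Fubini's theorem and \eqref{Theta},
\[
 \widehat\Omega(s)|u(s)|
 \lesssim\int_{s/2}^R\omega|u|\frac{dt}t+\Theta(s/2)\int_{s/2}^s|u'|+\int_s^R\Theta|u'|
 \lesssim\int_{s/2}^R(\omega|u|+v)\frac{dt}t.
\]
Hilbert's inequality gives the claim.

\emph{The second inequality.} Let $1\le kt\le2$. By \eqref{decay} and \eqref{coords},
\[
 1=\psi_k(t)+\int_0^t\chi_k\le\frac{\kappa_k}{kw(t)}+\kappa_kh(t)\le2\kappa_kh(t).
\]
With \eqref{J}, this gives $\chi_k(t)=\kappa_kJ_k(t)/w(t)\gtrsim1/(wh)(t)$. Integrating over these $k$ and over $r/2<t<r$, we obtain $\Omega(r/2)\gtrsim1/(wh)(r)$. Therefore
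\[
 \omega(r)\lesssim\Omega(r/2)^{1/p'}h(r/2)^{-1/p}=\widehat\Omega(r/2)^{1/p'}\omega(r/2)^{1/p}.
\]
Also $\omega(r)\le\omega(t)\le w(t)^{1/p}/t$ for $t<r$. It follows that
\[
 \omega(r)|u(r)|\lesssim(\widehat\Omega|u|)(r/2)^{1/p'}\,(\omega|u|)(r/2)^{1/p}+\int_{r/2}^rv\,\frac{dt}t.
\]
For $R_1<R$, the norm $X=\|\omega u\|_{L^p((0,R_1),dr)}$ is finite. H\"older's and Hilbert's inequalities give $X\lesssim\|\Omega u\|_p^{1/p'}X^{1/p}+\|u'\|_p$. Absorb $X$ by Young's inequality and let $R_1\to R$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

By Lemma~\ref{lem:reduce} it suffices to consider $A$. Its even part satisfies both inequalities with constants depending only on $p$, so only $A_D$ matters.

\subsection{The Riesz transform}

Proposition~\ref{prop:H} gives $1+\mathsf R_p(A)\simeq1+\|\mathcal H^*\|_{p'\to p'}$. Let
\[
 \mathcal Gg(x)=\frac{\sigma(x)}{h(x)}\int_0^x\sigma g.
\]
Both $\mathcal H^*$ and $\mathcal G$ have nonnegative kernels, so their norms can be tested on bounded $g$ with compact support in $(0,\infty)$. For such $g$, put $u=\int_0^x\sigma g$. Then $u'=g$, $\mathcal H^*g=\Omega u$ and $\mathcal Gg=\sigma u/h$. Lemma~\ref{lem:Hardy} and (T4), both with exponent $p'$, give
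\[
 1+\|\mathcal H^*\|_{p'\to p'}\simeq1+\|\mathcal G\|_{p'\to p'}\simeq1+B_p.
\]

\subsection{The reverse Riesz inequality}

Choose $x_0\in[0,\infty]$ as follows. If $\sigma^{p'}\in L^1(0,\infty)$, let $x_0$ divide its integral into equal halves. Otherwise let $x_0=\infty$ if the integral diverges at infinity, and $x_0=0$ if it does not. The minimum in the definition of $B_p^*$ equals its first entry when $t<x_0$, and its second entry when $s>x_0$.

Let $u\in C_c^\infty(\R)$ be odd. Write $u(x)=\int_0^x\sigma u'$ on $(0,x_0)$, and $u(x)=-\int_x^\infty\sigma u'$ on $(x_0,\infty)$. Then (T4) and its reflected form give $\|\sigma u/h\|_p\le2B_p^*\|u'\|_p$. By \eqref{root} and Lemma~\ref{lem:Hardy}, $\mathsf{RR}_p(A)\lesssim1+B_p^*$.

Conversely, \eqref{root} and Lemma~\ref{lem:Hardy} give
\[
 \|\sigma u/h\|_p\lesssim(1+\mathsf{RR}_p(A))\|u'\|_p
\]
for $u\in C_c^\infty(0,\infty)$. By mollification, the same holds for Lipschitz $u$ with compact support in $(0,\infty)$. Given $0<s_0<s<t<t_0$, let $u=1$ on $[s,t]$ and $u=0$ outside $(s_0,t_0)$. On each of the two remaining intervals, let $\partial_xu$ be a constant multiple of $\sigma^{p'}$. Then
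\[
 \|\sigma u/h\|_p\ge\|\sigma/h\|_{L^p(s,t)},\qquad
 \|u'\|_p\le\|\sigma\|_{L^{p'}(s_0,s)}^{-1}+\|\sigma\|_{L^{p'}(t,t_0)}^{-1}.
\]
Letting $s_0\to0$ and $t_0\to\infty$ gives $B_p^*\lesssim1+\mathsf{RR}_p(A)$. This proves Theorem~\ref{thm2}.\qed

\section{The critical exponents}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $\sigma=x^{-\alpha}$ and $\sigma/h=(1-2\alpha)x^{\alpha-1}$. Direct integration gives
\[
 B_p=(p-1)^{1/p'}\frac{1-2\alpha}{(1-\alpha p)_+},\qquad
 B_p^*=(p-1)^{1/p'}\frac{1-2\alpha}{|1-(1-\alpha)p|}.
\]
This proves the first assertion.

In the rest of the proof, constants may depend on all the fixed parameters. By scaling, $\psi_k(r)=\psi_1(kr)$. So for some $c>0$,
\[
 \Omega(x)=c\,x^{\alpha-1},\qquad\mathcal Hf(x)=c\,x^{-\alpha}\int_x^\infty f(z)z^{\alpha-1}dz.
\]
By interpolation, $\cR_N$, $\mathcal B$, the operators in \eqref{sep1}, and their adjoints are bounded on every $L^{p,s}$ with $1<p<\infty$.

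\emph{Sufficiency.} Let $p=1/\alpha$. If $E\subset(0,\infty)\times\R^m$ has sections $E_y$, then $\mathcal H\mathbf1_E(x,y)\le Cx^{-\alpha}|E_y|^\alpha$. By Fubini's theorem, $|\{\mathcal H\mathbf1_E>\lambda\}|\le C\lambda^{-p}|E|$. As $p>1$, it follows that $\mathcal H$ maps $L^{p,1}$ to $L^{p,\infty}$ on the product space. By Proposition~\ref{prop:H} and \eqref{factor}, so does $\cR$. Then $\cR^*$ maps $L^{p',1}$ to $L^{p',\infty}$, where $p'=1/(1-\alpha)$. This gives the reverse estimate.

\emph{Necessity.} Lorentz spaces increase with the second index. It therefore suffices to exclude $(1,t)$ with $t<\infty$, and $(s,\infty)$ with $1<s<\infty$. Either estimate for $L$ implies the same estimate for $A$ on $\R$. This follows from (A3) and the proof of Lemma~\ref{lem:reduce}, on testing with $u(x)g(y)$, where $\mathbf1_{\{|y|\le1\}}\le g\le\mathbf1_{\{|y|\le2\}}$. Since $s\le t$, the terms $\mathcal B$ and $\mathcal B^*$ in Proposition~\ref{prop:H} may then be discarded.

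Let $p=1/\alpha$. On $(0,1)$, the function $\mathcal H\mathbf1_{(1,2)}$ is a positive multiple of $x^{-1/p}$, so it is not in $L^{p,t}$ for $t<\infty$. For $f=x^{-1/p}\mathbf1_{(1,e^j)}$ we have $\|f\|_{L^{p,s}}\le Cj^{1/s}$ and $\|\mathcal Hf\|_{L^{p,\infty}}\ge cj$. This excludes $s>1$.

Let $p=1/(1-\alpha)$ and $u(x)=\eta(\log x)$ with $\eta\in C_c^\infty(\R)$. Then
\[
 \Omega u=c\,x^{-1/p}\eta(\log x),\qquad a^{1/2}\partial_xu=x^{-1/p}\dot\eta(\log x),
\]
where $\dot\eta$ is the derivative of $\eta$. If $\eta=1$ on $[0,j]$, with fixed cutoffs at both ends, then $\|a^{1/2}\partial_xu\|_{L^{p,1}}\le C$ and $\|\Omega u\|_{L^{p,t}}\ge cj^{1/t}$. This excludes $t<\infty$. If $\eta=\eta_0(\cdot/j)$ for a fixed $\eta_0$ equal to $1$ on $[0,1]$, then $\|a^{1/2}\partial_xu\|_{L^{p,s}}\le Cj^{1/s-1}$ and $\|\Omega u\|_{L^{p,\infty}}\ge c$. This excludes $s>1$.
\end{proof}

\end{document}
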